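# The Fundamental Limit of Caching and Multicasting in Large-Scale Heterogeneous Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic-geometry studies of cache-enabled networks fix a caching and transmission design and then tune its parameters. This leaves open how well such a network can perform at all. We settle the question to leading order for multi-tier Poisson networks with limited storage, backhaul and power, when users are dense and each base station holds a small part of the deliverable content. We allow coded and location-dependent caching, cooperative transmission and arbitrary decoding, with the fading known only at the receivers. The largest successful transmission probability is asymptotically the total popularity of the $L^*$ most popular files, where $L^*$ is given by an explicit one-dimensional formula. The result has explicit error bounds and covers every signal-to-noise ratio and popularity distribution. We also find the asymptotically optimal placement under conventional delivery, among all stationary placements. It puts each file on a perturbed triangular lattice, and it falls short of the limit by a factor that is unbounded in the signal-to-noise ratio.

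**Index Terms.** Cache, multicast, backhaul, stochastic geometry, capacity, heterogeneous wireless network.

## I. Introduction

Caching at base stations (BSs) relieves the backhaul of a heterogeneous wireless network (HetNet), and multicasting relieves its radio links. Cui and Jiang [1] study the two together in a two-tier Poisson network. They cache identical files at the macro-BSs and independent random files at the pico-BSs, and they maximize the successful transmission probability within this family. Related placement problems appear in [2]–[4].

Later work enlarges the family. Spatially correlated placement is considered in [5] and [6], through hard-core processes and Gibbs sampling. Coded placement is considered in [7], and coding or file partitioning is combined with successive interference cancellation in [8] and [9]. Each of these works fixes a delivery rule, so none bounds the performance of an arbitrary design.

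Converse bounds are known at a coarser resolution. References [10] and [11] give scaling laws for large caching networks, without the leading constant. References [12] and [13] study the degrees of freedom of finite networks whose transmitters know the fading. To our knowledge, two questions about the model of [1] have remained open.

- What is the largest successful transmission probability that any design can reach?
- How much of it can be reached by improving the placement alone?

We answer both asymptotically in the high user density region.

- We prove an upper bound for all designs, and we match it with a design that needs neither BS cooperation nor knowledge of the requests (Theorem 1). The optimum is the total popularity of the
$$L^*=\min_{0<\beta\le B}\Big\{\sum_j c_j\beta^{2/\alpha_j}+\beta-B+B\ln\frac B\beta\Big\}$$
most popular files. Here $B$ is the normalized bandwidth, $\alpha_j$ is the path loss exponent of tier $j$, and $c_j$ is an explicit function of that tier's resources.
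- We determine the best stationary placement under the delivery rule of [1] (Theorem 2). In an interference-limited network with a common path loss exponent, it asymptotically gains at most 30% over independent random caching. The gain from changing the delivery as well is unbounded (Corollary 2).

Several tools are borrowed. The coding argument is random binning, as used for multicast relay networks [14]. Joint decoding in Poisson networks is studied in [15]. The converse uses the cut-set method and the fact that only the marginal channels of the receivers matter [16]. We combine these with a local expansion of the far field, as in the fast multipole method [17], so that one receiver can imitate all the users in a region. Theorem 2 rests on the moment theorem of Fejes Tóth [18].

## II. Network Model

We use the model of [1] with any finite number of tiers. The BSs of tier $j$ form a homogeneous Poisson point process (PPP) $\Phi_j$ of density $\lambda_j$. The tiers are independent, and $\Phi$ denotes the whole deployment.

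A tier-$j$ BS has power $P_j$, path loss exponent $\alpha_j>2$, a cache of $K_j^c$ files, and a backhaul link of $K_j^b$ files per slot. Put
$$K_j=K_j^c+K_j^b,\qquad \delta_j=\frac{2}{\alpha_j},\qquad \kappa=\sum_j\lambda_jK_j .$$
Each $K_j$ is a positive integer. We write $K_{\max}$ and $\alpha_{\max}$ for the maxima over the tiers. BS $i$ is located at $x_i$, and $P_i,\alpha_i,K_i$ are the parameters of its tier.

The library consists of $N$ independent files $M_1,\dots,M_N$, each of $F$ uniformly random bits. The users form an independent PPP of density $\lambda_u$. Each user independently requests file $n$ with probability $a_n$, where $a_1\ge\dots\ge a_N$.

Files must be delivered at rate $\tau$ over bandwidth $W$, so a slot contains $T=\lfloor WF/\tau\rfloor$ channel uses. A user $u$ at $y_u$ receives
$$Y_u(t)=\sum_i h_{u,i}\,|x_i-y_u|^{-\alpha_i/2}X_i(t)+Z_u(t),\qquad t=1,\dots,T. \tag{1}$$
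The noise is i.i.d. $\mathcal{CN}(0,N_0)$, with $N_0>0$ unless stated otherwise. The fading coefficients $h_{u,i}$ are i.i.d. $\mathcal{CN}(0,1)$ and constant during the slot. As in [1], the BSs do not know them.

## III. Joint Caching and Multicasting

### A. General Designs

Let $\omega$ collect the BS locations, the user locations, the requests and any common randomness. It is independent of the files, fading and noise, and every node knows it.

In a *general design*, BS $i$ holds a string $U_i$ of $K_iF$ bits, which is any function of the library and $\omega$. Its signal $X_i$ is any function of $(U_i,\omega)$ satisfying
$$\mathbb E\Big[\frac1T\sum_t|X_i(t)|^2\,\Big|\,\Phi\Big]\le P_i . \tag{2}$$
Under (2), the series in (1) converges almost surely. User $u$ applies any decoder to $Y_u$, its own fading coefficients and $\omega$.

This definition lets even the cached bits depend on the requests, which only strengthens our upper bound. The next design does not use this freedom.

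### B. Equal-Share Design

This design has a single integer parameter $L\le N$, and it serves files $1,\dots,L$.

1. BS $i$ holds a uniformly random hash of $\lfloor K_iF/L\rfloor$ bits of each served file. The bits that do not fit in its cache arrive over the backhaul.
2. Each served file gets its own block of $\lfloor T/L\rfloor$ channel uses. The blocks are the same throughout the network.
3. In the block of a file, BS $i$ sends the codeword indexed by its hash of that file. The codebook has i.i.d. $\mathcal{CN}(0,P_i)$ entries.
4. A user listens to the block of its file and decodes the file from the superposed signals.

All hash functions and codebooks are drawn independently and are part of $\omega$.

### C. Conventional Designs

A *conventional design* assigns each file $n$ to one tier $j(n)$ and places the whole file at a set $\mathcal S_n\subseteq\Phi_{j(n)}$. A tier-$j$ BS belongs to at most $K_j$ of these sets. The sets are jointly stationary with $\Phi$ and independent of the users and the fading. They may otherwise depend on $\Phi$ and on each other in any way.

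Every BS is active and multicasts each of its files on a fraction $1/K_j$ of the band. A user requesting file $n$ connects to the nearest BS in $\mathcal S_n$. It succeeds if its signal-to-interference-plus-noise ratio (SINR) is at least
$$\theta_j=2^{K_j\tau/W}-1,\qquad j=j(n).$$
As $\lambda_u\to\infty$, the hybrid design of [1] is matched or exceeded by a design of this type, with $K_1$ equal to the number of files that a macro-BS sends.

## IV. Performance Metric

The successful transmission probability of a design is
$$q=\limsup_{D\to\infty}\frac{\mathbb E\big[\text{number of successful users in }[-D,D]^2\big]}{4D^2\lambda_u}.$$
For a stationary design, this is the success probability of the typical user, as in [1]. Let $q^*$ be the limit superior, as $F\to\infty$, of the supremum of $q$ over general designs. Let $q^*_{\rm conv}$ be the supremum over conventional designs.

The popularity distribution enters through
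$$A(L)=\max\Big\{\sum_n a_np_n:\ 0\le p_n\le1,\ \sum_np_n\le L\Big\}.$$
For an integer $L\le N$, $A(L)=a_1+\dots+a_L$. The function $A$ is concave and nondecreasing, and $A(0)=0$.

## V. Performance Analysis

Put $B=W/(\tau\ln2)$ and define
$$c_j=\frac{\pi\,\Gamma(1+\delta_j)}{1-\delta_j}\,\lambda_jK_j^{1-\delta_j}\Big(\frac{P_j}{N_0}\Big)^{\delta_j},\qquad c(\beta)=\sum_jc_j\beta^{\delta_j},$$
$$\psi(\beta)=\beta-B+B\ln\frac B\beta,\qquad L^*=\min_{0<\beta\le B}\{c(\beta)+\psi(\beta)\}. \tag{3}$$
Let $\beta^*$ be a minimizer. On $(0,B]$, the function $\psi$ is nonnegative and decreasing.

### A. Performance of the Equal-Share Design

For a user at the origin with fading $(h_i)$, let $g_i=P_i|h_i|^2|x_i|^{-\alpha_i}/N_0$, and set
$$C(\beta)=\sum_i\min\{K_i,\beta g_i\},\qquad \mathcal L=\inf_{0<\beta\le B}\{C(\beta)+\psi(\beta)\}.$$

**Lemma 1 (Achievable Performance).** The equal-share design satisfies
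$$\liminf_{F\to\infty}q\ \ge\ A(L)\Pr[\mathcal L>L].$$
Moreover, for all $\beta,x>0$, we have $\mathbb E\,C(\beta)=c(\beta)$ and
$$\Pr[C(\beta)\le c(\beta)-x]\le\exp\Big(-\frac{x^2}{2K_{\max}\,c(\beta)}\Big). \tag{4}$$

*Proof:* See Appendix A.

### B. Upper Bound for General Designs

A general design can adapt to where the users are and what they request. The next lemma limits the value of this knowledge.

**Lemma 2 (Converse).** For $\epsilon\in(0,1)$, put
$$\eta=(1-\epsilon)^{-\alpha_{\max}/2},\qquad r_\epsilon=\eta+\eta(\eta-1)\frac{B}{\beta^*}+\epsilon .$$
Then
$$q^*\le A(r_\epsilon L^*)+\sqrt{\frac{\pi r_\epsilon\kappa}{2\epsilon^3\lambda_u}}. \tag{5}$$

*Proof:* See Appendix B.

The proof uses only the stationarity and densities of the tiers. Hence (5) also holds for lattices and other stationary deployments.

## VI. Optimal Solutions

### A. Optimum over All Designs

**Theorem 1 (Fundamental Limit).** Let $m=L^*/K_{\max}$. For all parameter values,
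$$\limsup_{\lambda_u\to\infty}q^*\le A(L^*).$$
If $m\ge2$, then for every user density,
$$q^*\ge\Big(1-5\sqrt{\frac{\ln m}{m}}\Big)A(L^*).$$
The lower bound is achieved by the equal-share design.

*Proof:* See Appendix C.

The relative gap between the bounds depends only on $m$. It vanishes as $m\to\infty$, uniformly over the signal-to-noise ratios (SNRs), densities, path loss exponents and popularity distributions. The following corollary shows how large the user density needs to be.

**Corollary 1 (Finite User Density).** Fix the tier parameters, $W$ and $N_0$, and let $\tau\to0$. Then $L^*=(1+o(1))\,c(B)$. Uniformly in $N$ and $(a_n)$,
$$|q^*-A(L^*)|\le C_0\,(\kappa/\lambda_u)^{1/5}+o(1),$$
where $C_0$ depends only on $\alpha_{\max}$.

*Proof:* See Appendix C.

Thus it suffices that the users greatly outnumber the file copies the BSs can hold. Four design conclusions follow in this region.

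- The optimal design needs only the ranking of the files. The leading files get equal resources and the others get none, in contrast with the reverse water-filling of [1].
- Cache and backhaul matter only through their sum.
- With a common path loss exponent, the deployment matters only through the number $\sum_j\lambda_jK_j^{1-\delta}P_j^{\delta}$. Regular BS placement gives no leading-order advantage.
- Interference imposes no ceiling, since $L^*\to\infty$ as $N_0\to0$.

### B. Optimum over Conventional Designs

For a tier-$j$ link of length $r$, put $s=\theta_jr^{\alpha_j}/P_j$ and
$$f_j(r)=\exp\Big(-sN_0-\pi\sum_{j'}\lambda_{j'}\Gamma(1+\delta_{j'})\Gamma(1-\delta_{j'})(sP_{j'})^{\delta_{j'}}\Big).$$
This is the success probability of the link when all of $\Phi$ interferes. Let $G_j(\rho)$ be the mean of $f_j(|y|)$ over a regular hexagon of area $1/\rho$ centered at the origin, with $G_j(0)=0$.

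**Theorem 2 (Optimal Conventional Placement).** Let $N_0\ge0$.

(i) For all parameter values, $q^*_{\rm conv}\le A(L_{\rm conv})$, where
$$L_{\rm conv}=\sum_j\lambda_jK_j\int_{\mathbb R^2}f_j(|y|)\,dy .$$

(ii) Fix the tier parameters, $W$ and $N_0$, and let $\tau\to0$. Uniformly in $N$ and $(a_n)$,
$$q^*_{\rm conv}=\max\Big\{\sum_na_nG_{j(n)}(\rho_n):\ \sum_{n:\,j(n)=j}\rho_n\le\lambda_jK_j\ \text{ for all }j\Big\}+o(1).$$
The maximum is over tier assignments $j(n)$ and densities $\rho_n\ge0$. It is approached by placing file $n$ near a triangular lattice.

*Proof:* See Appendix D.

Let $q^*_{\rm ind}$ be the optimum over conventional designs in which the BSs of each tier draw their contents in an i.i.d. manner.

**Corollary 2 (Value of Placement and Delivery).** Suppose that $\alpha_j=\alpha$ for all $j$, and put $\delta=2/\alpha$.

(i) If $N_0=0$, then $q^*_{\rm conv}\le1.3\,q^*_{\rm ind}+o(1)$ as $\tau\to0$.

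(ii) If $N_0>0$, put $\xi=\pi\Gamma(1+\delta)^2\Gamma(1-\delta)\sum_j\lambda_j(P_j/N_0)^\delta$. Then
$$L_{\rm conv}\le\frac{(1-\delta)\,c(B)}{\max\{1,\xi\}}. \tag{6}$$
For uniform popularity with $N\ge L^*$, as $\tau\to0$,
$$\frac{q^*}{q^*_{\rm conv}}\ge(1-o(1))\,\frac{\alpha}{\alpha-2}\,\max\{1,\xi\}.$$

*Proof:* See Appendix E.

The factor $\xi$ grows as the $\delta$-th power of the SNR. No stationary placement can recover this loss under conventional delivery.

## VII. Numerical Results

We evaluate the formulas for the two-tier network of [1]. Its parameters are $\lambda_1=5\times10^{-7}$, $\lambda_2=3\times10^{-6}$, $K_1=20+15$, $K_2=10$, $\alpha_1=\alpha_2=4$, $P_1/P_2=16$ dB and $W/\tau=1000$. We take $P_2/N_0=100$ dB. Then
$$c(B)\approx595,\qquad L^*\approx566,\qquad L_{\rm conv}<111 .$$

Here $m\approx16$, which is too small for the uniform error term of Theorem 1, but Lemma 1 applies directly. At $\beta=0.56B$ we have $\psi(\beta)>201$ and $c(\beta)>445$. By monotonicity, $\mathcal L\ge\min\{\psi(\beta),C(\beta)\}$, so (4) gives $\Pr[\mathcal L>200]>0.85$.

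For $200$ equally popular files, the equal-share design therefore achieves $q>0.85$, while every conventional design has $q<0.56$.

## VIII. Conclusion

When users are dense and $L^*\gg K_{\max}$, the best that a cache-enabled HetNet can do is to deliver about $L^*$ files to almost every user. Independent coded shares, a common transmission schedule and joint decoding achieve this. Under conventional delivery, lattice placement is asymptotically optimal, but it can remain far from the limit.

We have not determined the optimum for sparse users, for caches comparable to $L^*$, or for BSs that know the fading. The achievability proof uses long random codes and does not address decoding complexity.

## Appendix A: Proof of Lemma 1

For a set $S$ of BSs, write $K(S)=\sum_{i\in S}K_i$ and $g(S)=\sum_{i\in S}g_i$. The sum of all the $g_i$ is almost surely finite, because every $\alpha_j>2$.

Applying $\ln z\le z-1$ to $z=\beta(1+x)/B$ gives
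$$B\ln(1+x)\le\beta x+\psi(\beta),\qquad x\ge0, \tag{7}$$
with equality at $\beta=B/(1+x)$. Using the equality case with $x=g(S^c)$, we obtain, for every finite $S$,
$$K(S)+B\ln(1+g(S^c))=K(S)+\beta g(S^c)+\psi(\beta)\ge\mathcal L. \tag{8}$$

Condition on $\Phi$ and on the fading of a user at the origin. Suppose that $\mathcal L>L$ and that the user requests a served file. Choose a finite set $\mathcal D$ of BSs and $\zeta>0$ such that
$$B\ln(1+g(\mathcal D^c))+B\zeta<\mathcal L-L.$$
For $S\subseteq\mathcal D$, put $I_S=\ln\frac{1+g(S^c)}{1+g(\mathcal D^c)}$. By (8),
$$K(S)+B(I_S-\zeta)>L. \tag{9}$$

Let $T'=\lfloor T/L\rfloor$. The transmitted codewords are independent Gaussian vectors. Let $p_S(Y\mid X_S)$ be the density of the received block given the codewords of the BSs in $S$. The user accepts a candidate file value $w$ if
$$\ln\frac{p_{\mathcal D}(Y\mid X_{\mathcal D}(w))}{p_S(Y\mid X_S(w))}\ge T'(I_S-\zeta)\qquad\text{for all }S\subseteq\mathcal D.$$
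For the true value, the left side is a sum of $T'$ i.i.d. terms of mean $I_S$. The true value is therefore accepted with probability tending to one.

Now take a wrong value $w$. The probability that its hash agrees with the true hash at exactly the BSs of a given $S\subseteq\mathcal D$ is at most $2^{-K(S)F/L+|\mathcal D|}$. Given this event, its codewords at $\mathcal D\setminus S$ are independent of $(Y,X_S)$. The likelihood ratio for this $S$ then has mean one. By Markov's inequality, $w$ is accepted with conditional probability at most $e^{-T'(I_S-\zeta)}$.

There are fewer than $2^F$ wrong values, and $T'=BF\ln2/L+O(1)$. The probability of accepting any wrong value is thus at most
$$\sum_{S\subseteq\mathcal D}2^{-(F/L)[K(S)+B(I_S-\zeta)-L]+O(1)},$$
which tends to zero by (9). Fatou's lemma gives the first claim.

For the mean, note that
$$\int_{\mathbb R^2}\min\{K,b|x|^{-\alpha}\}\,dx=\frac{\pi K^{1-\delta}b^\delta}{1-\delta},\qquad \mathbb E|h|^{2\delta}=\Gamma(1+\delta).$$
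Campbell's formula then gives $\mathbb E\,C(\beta)=c(\beta)$.

Each term of $C(\beta)$ lies in $[0,K_{\max}]$. The Laplace functional of the PPP and the inequality $1-e^{-z}\ge z-z^2/2$ give
$$\mathbb E\,e^{-sC(\beta)}\le\exp\big(-s\,c(\beta)+s^2K_{\max}c(\beta)/2\big).$$
Markov's inequality with $s=x/(K_{\max}c(\beta))$ proves (4). ∎

## Appendix B: Proof of Lemma 2

Identify the plane with $\mathbb C$, and define $R$ by $\pi R^2\kappa=\epsilon L^*$. Let $Q$ be a square of half-diagonal $\epsilon R$. Its mean number of users is
$$\bar n=\frac{2\epsilon^3\lambda_uL^*}{\pi\kappa}.$$
We bound the expected number of successful users in $Q$. The argument applies to every translate of $Q$, so we center $Q$ at the origin.

### Reduction to one fading vector

Let $p_u(\omega,h)$ be the success probability of user $u$, given $\omega$ and given that its fading vector is $h$. The transmitted signals do not depend on the fading. Hence the expected number of successes in $Q$ equals $\mathbb E\sum_{u\in Q}p_u(\omega,h)$, where a single fading vector $h=(h_i)$ is used for all users.

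Let $p_n$ be the largest $p_u(\omega,h)$ among the users in $Q$ that request file $n$. Set $p_n=0$ if there is no such user.

### A receiver that imitates every user

Define $g_i$ from $h$ as in Section V. Put
$$\beta'=\eta\beta^*+\eta(\eta-1)B,\qquad S=\{i:\ |x_i|\le R\ \text{ or }\ K_i\le\beta'g_i\}.$$
The set $S$ is almost surely finite. It depends only on $\Phi$ and the magnitudes $|h_i|$.

Let $b_k(\alpha)$ be the coefficient of $z^k$ in $(1-z)^{-\alpha/4}$. It is positive and nondecreasing in $\alpha$. For $i\notin S$ and $y\in Q$,
$$|x_i-y|^{-\alpha_i/2}=|x_i|^{-\alpha_i/2}\sum_{k,l\ge0}b_k(\alpha_i)b_l(\alpha_i)\Big(\frac y{x_i}\Big)^k\Big(\frac{\bar y}{\bar x_i}\Big)^l. \tag{10}$$
Put $w_{kl}=b_k(\alpha_{\max})b_l(\alpha_{\max})\epsilon^{k+l}/\eta$. Then $\sum_{k,l}w_{kl}=1$ and $w_{00}=1/\eta$.

Consider a receiver that knows $\omega$, $h$ and $U_S=(U_i)_{i\in S}$. For all $k,l\ge0$, it also observes
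$$V_{kl}(t)=\sum_{i\notin S}\frac{h_i\,b_k(\alpha_i)b_l(\alpha_i)}{|x_i|^{\alpha_i/2}}\Big(\frac{\epsilon R}{x_i}\Big)^k\Big(\frac{\epsilon R}{\bar x_i}\Big)^lX_i(t)+Z_{kl}(t),$$
where the $Z_{kl}(t)\sim\mathcal{CN}(0,w_{kl}N_0)$ are independent.

For $y\in Q$, let $z=y/(\epsilon R)$, so that $|z|\le1$. By (10), the sum $\sum_{k,l}z^k\bar z^lV_{kl}$ is the signal received at $y$ from the BSs outside $S$, plus white Gaussian noise of variance at most $N_0$. The sums may be interchanged in mean square, because the $(k,l)$ term of the sum in (10) has modulus at most $\eta w_{kl}$.

The receiver can compute the signals of the BSs in $S$ from $(U_S,\omega)$, and it can add independent noise. It can therefore simulate the observation of any user in $Q$, and so recover $M_n$ with probability $p_n$.

Fix the values of $\omega$ and $h$, and let $\mathbf M$ denote the library. Fano's inequality and the independence of the files give
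$$\sum_n(p_nF-1)\le\sum_nI(M_n;U_S,V)\le I(\mathbf M;U_S,V)\le K(S)F+\sum_{k,l}I(\mathbf M;V_{kl}). \tag{11}$$
The last step uses that the $V_{kl}$ are independent given $\mathbf M$.

### The information available to this receiver

Let $s_{kl}$ be the time-averaged SNR of $V_{kl}$, given $\omega$ and $h$. The Gaussian channel bound gives $I(\mathbf M;V_{kl})\le FB\ln(1+s_{kl})$. We apply (7) to $s_{00}$, and $\ln(1+s)\le s$ to the other terms. Then (11) yields
$$\sum_np_n\le\frac NF+K(S)+\psi(\beta^*)+\beta^*s_{00}+B\sum_{(k,l)\ne(0,0)}s_{kl}. \tag{12}$$

Now take expectations given $\Phi$ and the magnitudes $|h_i|$. The phases of the $h_i$ are independent, uniform, and independent of the transmitted signals. All cross terms between BSs therefore vanish, however the BSs cooperate. By (2),
$$\mathbb E\big[s_{kl}\,\big|\,\Phi,(|h_i|)\big]\le\frac{(\eta w_{kl})^2}{w_{kl}}\,g(S^c)=\eta^2w_{kl}\,g(S^c).$$
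The last two terms of (12) thus have total conditional mean at most $\beta'g(S^c)$. By the choice of $S$,
$$K(S)+\beta'g(S^c)\le\sum_{|x_i|\le R}K_i+C(\beta').$$
Since $\beta'\ge\beta^*$, we have $c(\beta')\le(\beta'/\beta^*)\,c(\beta^*)$. Hence
$$\mathbb E\sum_np_n\le\frac NF+\epsilon L^*+c(\beta')+\psi(\beta^*)\le\frac NF+r_\epsilon L^*=:L'.$$

### Counting the users

Let $J_n$ be the number of users in $Q$ that request file $n$. It is Poisson with mean $\bar na_n$. The expected number of successes in $Q$ is at most
$$\mathbb E\sum_nJ_np_n=\bar n\sum_na_n\,\mathbb Ep_n+\mathbb E\sum_n(J_n-\bar na_n)p_n\le\bar nA(L')+\sqrt{\bar nL'}.$$
The last step uses the Cauchy–Schwarz inequality, $p_n^2\le p_n$ and $\sum_n\operatorname{Var}J_n=\bar n$.

Tiling the plane with such squares gives $q\le A(L')+\sqrt{L'/\bar n}$. Letting $F\to\infty$ proves (5). ∎

## Appendix C: Proofs of Theorem 1 and Corollary 1

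### Proof of Theorem 1

For the upper bound, let $\lambda_u\to\infty$ and then $\epsilon\to0$ in (5).

For the lower bound, put $\sigma=\sqrt{\ln m/m}$. We may assume $\sigma<1/5$, which together with $m\ge2$ forces $\ln m>2$. Let $\nu=\lfloor1/(\sqrt2\,\sigma)\rfloor$. Then
$$\nu\ge3,\qquad \frac2\nu\le4\sigma,\qquad \frac{\nu+1}{m}\le\sigma .$$
For $k=1,\dots,\nu$, choose $\beta_k$ with $c(\beta_k)=kL^*/\nu$. By (4), outside an event of probability at most $\nu e^{-m/(2\nu^2)}\le\nu/m$,
$$C(\beta_k)>(k-1)L^*/\nu\qquad\text{for all }k.$$
Both $C$ and $c$ are nonnegative and nondecreasing. It follows that, for every $\beta>0$,
$$C(\beta)\ge\min\{c(\beta),L^*\}-2L^*/\nu .$$
On $(0,B]$ we have $\psi\ge0$ and $c+\psi\ge L^*$. Hence $\mathcal L\ge(1-2/\nu)L^*$.

Let $L$ be the largest integer strictly below $(1-2/\nu)L^*$. Since $K_{\max}\ge1$, we have $L\ge(1-2/\nu-1/m)L^*$. Apply Lemma 1 with $\min\{L,N\}$ files. By the concavity of $A$,
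$$q^*\ge\Big(1-\frac\nu m\Big)\Big(1-\frac2\nu-\frac1m\Big)A(L^*)\ge(1-5\sigma)A(L^*).\qquad∎$$

### Proof of Corollary 1

As $B\to\infty$, we have $L^*\le c(B)=o(B)$. For fixed $u\in(0,1)$, $\psi(uB)=B(u-1-\ln u)$ is a positive multiple of $B$. Thus $\beta^*/B\to1$, $L^*/c(B)\to1$ and $m\to\infty$. Theorem 1 gives $q^*\ge A(L^*)-o(1)$.

For the other direction, take $\epsilon=(\kappa/\lambda_u)^{1/5}$. If $\epsilon>1/2$, the claim is trivial. Otherwise $r_\epsilon=1+O(\epsilon)$ once $B/\beta^*\le2$. Since $A(r_\epsilon L^*)\le r_\epsilon A(L^*)$ and $A\le1$, the bound (5) gives $q^*\le A(L^*)+O(\epsilon)$. ∎

## Appendix D: Proof of Theorem 2

### Proof of part (i)

Let $q_n$ be the success probability for file $n$ at the origin. Let $p(b)$ be the probability, given $\Phi$, that the SINR from BS $b$ reaches its threshold. Then $q_n\le\mathbb E\sum_{b\in\mathcal S_n}p(b)$. Summing over $n$ and applying the Mecke formula gives
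$$\sum_nq_n\le\sum_jK_j\,\mathbb E\sum_{b\in\Phi_j}p(b)=L_{\rm conv}.$$
The claim follows from the definition of $A$.

### Proof of part (ii)

We treat one tier and drop its index. Put $\ell=\theta^{-1/(2\alpha)}$, so that $\ell\to\infty$ and $\theta^{1/\alpha}\ell\to0$. All the $o(1)$ terms below are uniform over files and placements.

*Step 1: The placement decouples from the interference.* For $t\ge0$, define
$$\phi_y(t)=e^{-t^\alpha N_0/P}\prod_i\Big(1+t^\alpha\frac{P_i}{P}|x_i-y|^{-\alpha_i}\Big)^{-1},\qquad\phi(t)=\mathbb E\,\phi_0(t).$$
The product runs over the BSs of all tiers. These functions do not depend on $\theta$. The function $\phi$ decreases continuously from $1$ to $0$, and $f(r)=\phi(\theta^{1/\alpha}r)$.

Let $D_n(y)$ be the distance from $y$ to $\mathcal S_n$. At $t=\theta^{1/\alpha}D_n(y)$, the serving BS contributes the factor $(1+\theta)^{-1}$ to the product. Averaging over the Rayleigh fading therefore gives
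$$q_n=(1+\theta)\,\mathbb E\,\phi_0\big(\theta^{1/\alpha}D_n(0)\big).$$
By stationarity, we may replace the origin by $y$ and average $y$ over a centered square of side $\ell$. On this square, $|D_n(y)-D_n(0)|\le\ell$.

Let $\bar\phi_\ell(t)$ be the mean of $\phi_y(t)$ over the square. The ergodic theorem gives $\bar\phi_\ell(t)\to\phi(t)$ in $L^1$ for each $t$. The functions are monotone and the limit is continuous and vanishes at infinity, so $\mathbb E\sup_t|\bar\phi_\ell(t)-\phi(t)|\to0$.

By monotonicity, the mean of $\phi_y(\theta^{1/\alpha}D_n(y))$ over the square lies between the two values $\bar\phi_\ell\big(\theta^{1/\alpha}(D_n(0)\pm\ell)^+\big)$. Since $\phi$ is uniformly continuous,
$$q_n=\mathbb E f(D_n(0))+o(1). \tag{13}$$

*Step 2: Upper bound.* We use the following theorem of Fejes Tóth [18]. Let $f$ be nonincreasing, let $Q$ be a convex polygon with at most six sides, and let $z_1,\dots,z_k$ be points of the plane. Then
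$$\int_Qf\big(\min_i|y-z_i|\big)\,dy\le k\int_{\mathcal H}f(|y|)\,dy,$$
where $\mathcal H$ is a centered regular hexagon of area $|Q|/k$. In our notation, the right side is $|Q|\,G(k/|Q|)$.

The integral of $f(|y|)$ over a centered hexagon is concave in the area of the hexagon. Indeed, its derivative is a fixed weighted mean of $f$ along the expanding boundary. Hence $G$, which is the perspective of this integral, is concave. It is also continuous and nondecreasing.

Let $\rho_n$ be the density of $\mathcal S_n$. Apply the theorem to a square of side $D$ and the points of $\mathcal S_n$ within distance $R$ of it. Stationarity and Jensen's inequality give
$$\mathbb Ef(D_n(0))\le G\big(\rho_n(1+2R/D)^2\big)+f(R).$$
Letting $D\to\infty$ and then $R\to\infty$ gives $\mathbb Ef(D_n(0))\le G(\rho_n)$. The storage constraint gives $\sum_n\rho_n\le\lambda K$. With (13), this proves the upper bound.

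*Step 3: Construction.* Take densities with $\sum_n\rho_n\le\lambda K$, and replace each $\rho_n$ by $\min\{\rho_n,1/(4\ell^2)\}$. This changes $G(\rho_n)$ by $o(1)$, because $G(1/(4\ell^2))\ge f(2\ell)\to1$.

Give file $n$ a triangular lattice of density $\rho_n$. Partition the plane into a grid of boxes of side $\ell$. Shift the grid and each lattice independently and uniformly. A box then contains at most one point of each lattice.

Suppose that a box contains $J$ lattice points and $Z$ BSs of the tier. Accept a uniformly random subset of $\min\{J,KZ\}$ of these points. Distribute the corresponding files at random among the BSs of the box, at most $K$ per BS. This placement is stationary and feasible.

Condition on the grid and on one lattice point. The number of other lattice points in its box is a sum of independent Bernoulli variables, with mean at most $\lambda K\ell^2$. The number $Z$ is Poisson with mean $\lambda\ell^2\to\infty$. By Chebyshev's inequality, the point is accepted with probability $1-o(1)$.

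The point $z$ of lattice $n$ nearest to the origin is uniform on a centered regular hexagon of area $1/\rho_n$. If it is accepted, then $D_n(0)\le|z|+\sqrt2\,\ell$. Thus $\mathbb Ef(D_n(0))\ge G(\rho_n)-o(1)$, and (13) completes the proof. ∎

## Appendix E: Proof of Corollary 2

(i) Here $f_j(r)=e^{-\pi r^2/v_j}$ for some $v_j>0$. Put $x=\rho v_j$. Among sets of a given area, a centered disc maximizes the integral of $f_j$. Hence $G_j(\rho)\le x(1-e^{-1/x})$.

The truncated densities of Appendix D can be realized by i.i.d. caches that hold file $n$ with probability $\rho_n/\lambda_j$ [3]. Each $\mathcal S_n$ is then a PPP, and (13) gives $q_n=x/(1+x)+o(1)$.

With $u=1/x$, the ratio of the two expressions is $(1+1/u)(1-e^{-u})$. It tends to $1$ as $u\to0$ and as $u\to\infty$. Its only critical point solves $e^u=1+u+u^2$, which gives $u>1.79$. The value there is $1+u/(1+u+u^2)<1.3$.

(ii) Keep only the noise factor, or only the interference factor, in $f_j$. This gives
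$$\int_{\mathbb R^2}f_j(|y|)\,dy\le\pi\Gamma(1+\delta)\Big(\frac{P_j}{\theta_jN_0}\Big)^\delta\min\{1,1/\xi\}.$$
Since $\theta_j=e^{K_j/B}-1\ge K_j/B$, the bound (6) follows.

For uniform popularity, $A(L)=\min\{L/N,1\}$. The last claim then follows from Theorem 1, Corollary 1 and Theorem 2(i). ∎
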